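\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}

\title[A short proof of Baxter's theorem for $SU(2)$]{A short proof of Baxter's theorem for the $SU(2)$-valued nonlinear Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, elementary proof of Mnatsakanyan's Baxter theorem for the $SU(2)$-valued nonlinear Fourier transform, for all strong Beurling weights. The difficult direction follows by majorizing a tail of the potential with a geometric series of convolutions. The same estimate gives a quantitative bound in the full range $\|b\|_w<1$ and extends the theorem to data with a finite Blaschke factor.
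\end{abstract}

\maketitle

\section{Introduction}

For functions $f,g$ on the unit circle $\T$, write $f^*=\overline f$ and use the abbreviation
$$
(f,g):=\begin{pmatrix} f & g\\ -g^* & f^*\end{pmatrix}.
$$
The $SU(2)$-valued nonlinear Fourier transform (NLFT) of a sequence $F\in\ell^2(\Z)$ is
\begin{equation}\label{nlft}
(a,b)=\prod_{k\in\Z}E_k,\qquad E_k:=c_k\,(1,F_kz^k),\qquad c_k:=(1+|F_k|^2)^{-1/2},
\end{equation}
where $k$ increases from left to right and the product converges in $L^2(\T)$. One has $|a|^2+|b|^2=1$, and $a^*$ belongs to the Hardy space $H^\infty$ of the unit disc $\D$. The basic theory is due to Tsai \cite{Tsa}. It was developed further in \cite{AMT, ALMTW} in connection with quantum signal processing.

A strong Beurling weight is a function $w:\Z\to[1,\infty)$ with
$$
w(-n)=w(n),\qquad w(n+m)\le w(n)w(m),\qquad \lim_{n\to\infty}w(n)^{1/n}=1 .
$$
Let $\ell^1_w$ be the space of sequences with $\|x\|_w:=\sum_k|x(k)|w(k)<\infty$. Let $A_w$ be the space of functions on $\T$ with $\|f\|_w:=\|\hat f\|_w<\infty$. It is complete, and
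$$
\|fg\|_w\le\|f\|_w\|g\|_w,\qquad \|f^*\|_w=\|f\|_w,\qquad \|f\|_\infty\le\|f\|_w .
$$
Our subject is the following counterpart of Baxter's theorem for orthogonal polynomials on the unit circle (OPUC); for the latter see \cite{Bax} and \cite[Chapter 5]{Sim}.

\begin{theorem}[Mnatsakanyan {\cite[Theorem 1]{Mna}}]\label{main}
Let $w$ be a strong Beurling weight and let $F\in\ell^2(\Z)$ have NLFT $(a,b)$.
\begin{itemize}
\item[(i)] If $F\in\ell^1_w$, then $a^*$ and $b$ belong to $A_w$.
\item[(ii)] If $a^*$ is outer and $b/a^*\in A_w$, then $F\in\ell^1_w$.
\end{itemize}
\end{theorem}

The difficulty lies in (ii). The proof in \cite{Mna}, whose scheme is also followed in \cite{AMO}, starts from the Riemann--Hilbert equations for the NLFT $(a_n,b_n)$ of $F\mathbf 1_{(-\infty,n]}$ and studies them as $n\to+\infty$. It takes two triangular factorizations of a matrix symbol, inverts the truncated operators on $A_w\times A_w$ uniformly in $n$, deduces that $(a_n,b_n)\to(a,b)$ in $A_w$, and ends with Baxter's telescoping trick.

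We need none of these four steps, because we read the same equations near $n=-\infty$. They involve only the frequencies $\le n$ of $b/a^*$, which then have small total mass. We also know beforehand that their solution $(a_n,b_n)$ is bounded by $1$. Taking absolute values and iterating therefore bounds the left tail of $F$ pointwise by a sequence in $\ell^1_w$. The right tail follows by reflection.

The ingredients have a history. The equations come from \cite{AMT, ALMTW}. They are discrete Marchenko equations, and exploiting the smallness of the tail of the kernel is classical in inverse scattering \cite{Mar}; for OPUC see \cite{GC, KB}. The closest precedent is the Riemann--Hilbert proof of Baxter's theorem for OPUC by Deift and \"Ostensson \cite[Section 5]{DO}. The general strategy, including the device of bounding each Fourier coefficient uniformly in $n$ before summing, should be credited to that line of work. Our contribution is to observe that it applies directly to the $SU(2)$ equations at $-\infty$, and to reduce it to the elementary Lemma \ref{majorant}.

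That lemma has two further consequences, neither of which is used for Theorem \ref{main}. The first is quantitative.

\begin{proposition}\label{quant}
Let $w$, $F$ and $(a,b)$ be as in Theorem \ref{main}. If $a^*$ is outer and $\|b\|_w<1$, then
$$
\|F\|_w\le a^*(0)\,\frac{\|b\|_w}{1-\|b\|_w^2}.
$$
\end{proposition}

Equality holds when $w\equiv1$ and $F$ has one nonzero entry. Bounds for small $b$ go back to \cite{DLNW}. The range $\|b\|_w<1/\sqrt2$ is treated in \cite[Proposition 2]{Mna}, with $\|b/a\|_w$ on the right-hand side. For $w\equiv 1$, \cite[Question 3]{AMO} asks for the largest $\tau$ such that $\|b\|_w<\tau-\eta$ and outerness of $a^*$ imply $\|F\|_w\le C(\eta)$ for every $\eta>0$. It is shown there that $1/\sqrt3\le\tau\le1$, so Proposition \ref{quant} gives $\tau=1$.

The second consequence was conjectured in the introduction of \cite{Mna}.

\begin{theorem}\label{blaschke}
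Theorem \ref{main}(ii) remains true if $a^*$ is an outer function times a finite Blaschke product.
\end{theorem}

Section \ref{prelim} derives the standard facts about the NLFT that we use. Section \ref{proofmain} contains the proofs of Theorem \ref{main} and Proposition \ref{quant}, and Section \ref{proofblaschke} that of Theorem \ref{blaschke}. Only basic properties of Hardy spaces are assumed.

\section{Preliminaries on the $SU(2)$-NLFT}\label{prelim}

Everything in this section is known \cite{Tsa, AMT, ALMTW}. Our matrices multiply by
$$
(f,g)(u,v)=(fu-gv^*,\ fv+gu^*),
$$
and the inverse of $(f,g)\in SU(2)$ is $(f^*,-g)$. In particular,
\begin{equation}\label{recursion}
(f,g)E_n=c_n\,\big(f-\overline{F_n}z^{-n}g,\ g+F_nz^nf\big).
\end{equation}
For an interval $I\subset\Z$, let $(a_I,b_I):=\prod_{k\in I}E_k$. If $I=[l,n]$ is finite, induction on $n$ with \eqref{recursion} shows that $\hat{a_I}$ is supported in $[l-n,0]$, that $\hat{b_I}$ is supported in $I$, and that $\hat{a_I}(0)=\prod_{k\in I}c_k$. Hence, for normalized measure on $\T$,
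$$
\|a_I-1\|_{L^2}^2+\|b_I\|_{L^2}^2=2-2\prod_{k\in I}c_k ,
$$
which is small when $I$ is far from the origin, since $F\in\ell^2$. As all factors are unitary, the products over half-lines and over $\Z$ converge in $L^2(\T)$ to $SU(2)$-valued functions. Passing to the limit, we have for every interval $I$
\begin{equation}\label{supports}
\supp\hat{a_I}\subset(-\infty,0],\qquad \supp\hat{b_I}\subset I,\qquad a_I^*(0)=\prod_{k\in I}c_k\ge a^*(0)>0 .
\end{equation}
We use the subscript $n$ for $I=(-\infty,n]$ and the subscript $n,+$ for $I=(n,\infty)$. Splitting off the factor at the finite endpoint of $I$ and using \eqref{supports}, we get
\begin{equation}\label{layer}
\hat{b_n}(n)=a_n^*(0)F_n,\qquad \hat{b_{n,+}}(n+1)=a_{n,+}^*(0)F_{n+1}.
\end{equation}

The map $(f,g)\mapsto(f^*,g)$ reverses products and fixes each $E_k$. So the reflected sequence $(F_{-k})_{k\in\Z}$ has the NLFT
\begin{equation}\label{reflection}
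(\tilde a(z),\tilde b(z))=(a^*(1/z),\,b(1/z)).
\end{equation}
Note that $\tilde a^*(z)=\overline{a^*(\overline z)}$ on $\D$, and that $(\tilde b/\tilde a^*)(z)=(b/a)(1/z)$ on $\T$.

\subsection{The Riemann--Hilbert equations}
Put $r:=b/a^*$. The factorization
\begin{equation}\label{factorization}
(a,b)=(a_n,b_n)(a_{n,+},b_{n,+})
\end{equation}
is equivalent to $(a^*,-b)(a_n,b_n)=(a_{n,+}^*,-b_{n,+})$. Dividing the first row by $a^*$ gives
\begin{equation}\label{rh}
a_n+rb_n^*=\frac{a_{n,+}^*}{a^*},\qquad b_n-ra_n^*=-\frac{b_{n,+}}{a^*}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{The easy direction}
By \eqref{recursion}, right multiplication by $E_n$ increases $\|f\|_w+\|g\|_w$ by a factor of at most $1+|F_n|w(n)$. Thus
$$
\|a_I\|_w+\|b_I\|_w\le w(0)\,e^{\|F\|_w}
$$
for every finite interval $I$. The Fourier coefficients converge as $I$ increases to $\Z$, so Fatou's lemma gives (i).

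\subsection{Two lemmas}
The first lemma is a classical consequence of the Wiener--L\'evy theorem; compare \cite[Lemmas 1 and 2]{Mna}. We include a proof by the usual device of splitting off a trigonometric polynomial, as in \cite{New}.

\begin{lemma}\label{outer}
If $r\in A_w$ and $\phi$ is an outer function with $|\phi|^{-2}=1+|r|^2$ on $\T$, then $\phi$ and $1/\phi$ belong to $A_w\cap H^\infty$.
\end{lemma}

\begin{proof}
Write $1+|r|^2=K(1-g)$ with $K=1+\|r\|_\infty^2$, so that $g\in A_w$ and $\|g\|_\infty<1$. Split $g=p+q$, where $p$ is a partial Fourier sum of order $d$ so large that $\|p\|_\infty<\lambda<1-\|q\|_w$ for some $\lambda$. Since $w$ grows subexponentially,
$$
\|p^j\|_w\le\|p\|_\infty^j\sum_{|k|\le dj}w(k)\le C\lambda^j\qquad(j\ge0).
$$
The binomial formula now gives $\|g^m\|_w\le C(\lambda+\|q\|_w)^m$. Therefore
$$
h:=\log(1+|r|^2)=\log K-\sum_{m\ge1}g^m/m
$$
lies in $A_w$, and $\psi:=\frac12\hat h(0)+\sum_{k>0}\hat h(k)z^k$ lies in $A_w\cap H^\infty$. So do $e^{\pm\psi}$. By the definition of an outer function, $\phi$ is a unimodular constant times $e^{-\psi}$.
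\end{proof}

The second lemma is the geometric series. Let $\delta:=\mathbf 1_{\{0\}}$.

\begin{lemma}\label{majorant}
Let $\rho\ge0$ be a sequence with $\epsilon:=\|\rho\|_w<1$, and put
$$
(Tx)(k):=\sum_{j\in\Z}\rho(j)\,x(j-k).
$$
Let $u_n,v_n$ be uniformly bounded functions on $\T$, with $n$ in any index set, such that
\begin{equation}\label{system}
|\hat{u_n}|\le\delta+T|\hat{v_n}|,\qquad |\hat{v_n}|\le T|\hat{u_n}|
\end{equation}
pointwise on $\Z$. Then $\sum_k w(k)\sup_n|\hat{v_n}(k)|\le\epsilon/(1-\epsilon^2)$.
\end{lemma}

\begin{proof}
The operator $T$ preserves order, and $T\delta=\rho$. Its norm is at most $\epsilon$ on $\ell^\infty$ because $w\ge1$, and on $\ell^1_w$ because $w(k)\le w(j)w(j-k)$. By \eqref{system}, $|\hat{v_n}|\le\rho+T^2|\hat{v_n}|$. We iterate this inequality. The remainder $T^{2m}|\hat{v_n}|$ tends to $0$ in $\ell^\infty$, so
$$
|\hat{v_n}|\le\rho+T^2\rho+T^4\rho+\cdots .
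$$
The right-hand side does not depend on $n$, and its $\ell^1_w$ norm is at most $\epsilon/(1-\epsilon^2)$.
\end{proof}

To verify \eqref{system} we will use Parseval's identity in the form
\begin{equation}\label{parseval}
\hat{fg^*}(k)=\sum_{j\in\Z}\hat f(j)\,\overline{\hat g(j-k)}.
\end{equation}

\subsection{The difficult direction}

\begin{lemma}\label{tail}
Let $F\in\ell^2(\Z)$. Suppose that some $s\in A_w$ satisfies
\begin{equation}\label{marchenko}
a_n+sb_n^*\in H^\infty,\qquad b_n-sa_n^*\in z^{n+1}H^\infty\qquad\text{for all }n<0.
\end{equation}
Then $\sum_{n\le0}|F_n|w(n)<\infty$.
\end{lemma}

\begin{proof}
Choose $N<0$ such that $\rho:=|\hat s|\,\mathbf 1_{(-\infty,N]}$ has $\|\rho\|_w<1$, and let $n\le N$. By \eqref{marchenko} and \eqref{parseval},
\begin{align*}
\hat{a_n}(k)&=-\sum_j\hat s(j)\,\overline{\hat{b_n}(j-k)}\qquad\text{for }k<0,\\
\hat{b_n}(k)&=\phantom{-}\sum_j\hat s(j)\,\overline{\hat{a_n}(j-k)}\qquad\text{for }k\le n.
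\end{align*}
By \eqref{supports}, a nonzero term has $j\le k+n$ in the first sum and $j\le k$ in the second. In both cases $j\le N$. All other Fourier coefficients of $a_n$ and $b_n$ vanish, except for $\hat{a_n}(0)\in(0,1]$. So \eqref{system} holds for the functions $u_n=a_n$ and $v_n=b_n$, $n\le N$, which are bounded by $1$. Now \eqref{supports}, \eqref{layer} and Lemma \ref{majorant} give
\[
a^*(0)\sum_{n\le N}|F_n|w(n)\le\sum_{n\le N}|\hat{b_n}(n)|\,w(n)<\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $|a|^{-2}=1+|r|^2$, Lemma \ref{outer} shows that $a^*$ and $1/a^*$ lie in $A_w\cap H^\infty$. By \eqref{rh} and \eqref{supports}, condition \eqref{marchenko} then holds with $s=r$. Hence $\sum_{n\le0}|F_n|w(n)<\infty$.

Moreover, $b/a=r\,a^*\,(1/a^*)^*\in A_w$. By \eqref{reflection}, the reflected sequence therefore satisfies the hypotheses of (ii) as well, and so $\sum_{n\ge0}|F_n|w(n)<\infty$.
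\end{proof}

The proof of Theorem \ref{main} is complete.

\subsection{Proof of Proposition \ref{quant}}
As $\|b\|_\infty<1$ and $a^*$ is outer, we have $1/a^*\in H^\infty$. For $n\in\Z$ put
$$
t_n:=a_{n,+}^*(0),\qquad u_n:=\frac{a_n}{t_na},\qquad v_n:=\frac{b_{n,+}}{t_na^*}.
$$
By \eqref{supports}, the functions $u_n,v_n$ are uniformly bounded, $\supp\hat{u_n}\subset(-\infty,0]$, and $\supp\hat{v_n}\subset(n,\infty)$. From \eqref{factorization} we get $a_n=aa_{n,+}^*+bb_{n,+}^*$. This identity and the second one in \eqref{rh} can be written as
$$
u_n=bv_n^*+a_{n,+}^*/t_n,\qquad v_n=bu_n^*-b_n/t_n .
$$
The Fourier coefficients of $a_{n,+}^*/t_n$ agree with $\delta$ on $(-\infty,0]$, and those of $b_n$ vanish on $(n,\infty)$. So \eqref{parseval} yields \eqref{system} with $\rho=|\hat b|$. Finally, $\hat{v_n}(n+1)=F_{n+1}/a^*(0)$ by \eqref{layer}, and Lemma \ref{majorant} gives the claimed bound. \qed

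\section{Proof of Theorem \ref{blaschke}}\label{proofblaschke}

Write $a^*=B\phi$ with $B$ a finite Blaschke product and $\phi$ outer. Let $Z\subset\D$ be the zero set of $B$; by \eqref{supports}, $0\notin Z$. Lemma \ref{outer} gives $\phi^{\pm1}\in A_w\cap H^\infty$. Rational functions without poles on $\T$ have exponentially decaying Fourier coefficients, so they lie in $A_w$. Thus $b/a=rB^2\phi/\phi^*\in A_w$, and the hypotheses are again invariant under the reflection \eqref{reflection}. By Lemma \ref{tail}, it suffices to find a rational function $q$, with poles only in $Z$, such that $s=r-q$ satisfies \eqref{marchenko}.

For any $q$ with poles only in $Z$, \eqref{rh} gives
$$
M_n:=\begin{pmatrix}1&-s\\0&1\end{pmatrix}
\begin{pmatrix}a_n&b_n\\-b_n^*&a_n^*\end{pmatrix}
=\begin{pmatrix}a_{n,+}^*/a^*-qb_n^*&\ qa_n^*-b_{n,+}/a^*\\-b_n^*&a_n^*\end{pmatrix}.
$$
The entries $x_n,y_n$ of the first row are the two functions in \eqref{marchenko}. By \eqref{supports}, every entry of $M_n$ is an $H^\infty$ function divided by a polynomial with zeros in $Z\cup\{0\}$. Such functions form an algebra and are determined by their boundary values. Hence the identities $\det M_n=1$ and $M_n=M_{n-1}E_n$ extend from $\T$ to $\D$.

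Since $a_n^*\to1$ in $H^2$ as $n\to-\infty$, there is an $m$ such that $a_m^*$ has no zero in $Z$. Let $q$ be the sum of the principal parts of $b_{m,+}/(a^*a_m^*)$ at the points of $Z$. Then $y_m$ has no pole in $Z$. The determinant identity gives $x_m=(1-y_mb_m^*)/a_m^*$, so $M_m$ has no pole in $Z$. The entries of $E_n^{\pm1}$ are Laurent polynomials, so the same holds for every $M_n$.

For $n<0$, \eqref{supports} shows that $x_n$ and $z^{-n-1}y_n$ have no pole at $0$ either. They therefore belong to $H^\infty$, which is \eqref{marchenko}. \qed

\begin{thebibliography}{ALMTW26}

\bibitem[ALMTW26]{ALMTW}
M.~Alexis, L.~Lin, G.~Mnatsakanyan, C.~Thiele, and J.~Wang, \emph{Infinite quantum signal processing for arbitrary Szeg\H{o} functions}, Comm. Pure Appl. Math. \textbf{79} (2026), 123--174.

\bibitem[AMO26]{AMO}
M.~Alexis, G.~Mnatsakanyan, and K.~Oganesyan, \emph{Quantitative possibilities for Baxter's theorem in nonlinear Fourier analysis}, arXiv:2610.01711 (2026).

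\bibitem[AMT24]{AMT}
M.~Alexis, G.~Mnatsakanyan, and C.~Thiele, \emph{Quantum signal processing and nonlinear Fourier analysis}, Rev. Mat. Complut. \textbf{37} (2024), 655--694.

\bibitem[Bax61]{Bax}
G.~Baxter, \emph{A convergence equivalence related to polynomials orthogonal on the unit circle}, Trans. Amer. Math. Soc. \textbf{99} (1961), 471--487.

\bibitem[DLNW24]{DLNW}
Y.~Dong, L.~Lin, H.~Ni, and J.~Wang, \emph{Infinite quantum signal processing}, Quantum \textbf{8} (2024), 1558.

\bibitem[DO06]{DO}
P.~Deift and J.~\"Ostensson, \emph{A Riemann--Hilbert approach to some theorems on Toeplitz operators and orthogonal polynomials}, J. Approx. Theory \textbf{139} (2006), 144--171.

\bibitem[GC79]{GC}
J.~S. Geronimo and K.~M. Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. \textbf{20} (1979), 299--310.

\bibitem[KB14]{KB}
Y.~Kasahara and N.~H. Bingham, \emph{Verblunsky coefficients and Nehari sequences}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1363--1378.

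\bibitem[Mar86]{Mar}
V.~A. Marchenko, \emph{Sturm--Liouville operators and applications}, Birkh\"auser, Basel, 1986.

\bibitem[Mna26]{Mna}
G.~Mnatsakanyan, \emph{$\ell^1$ mapping properties, smoothness and decay for $SU(2)$-valued nonlinear Fourier transform}, arXiv:2603.02021 (2026).

\bibitem[New75]{New}
D.~J. Newman, \emph{A simple proof of Wiener's $1/f$ theorem}, Proc. Amer. Math. Soc. \textbf{48} (1975), 264--265.

\bibitem[Sim05]{Sim}
B.~Simon, \emph{Orthogonal polynomials on the unit circle, Part 1}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem[Tsa05]{Tsa}
Y.-J. Tsai, \emph{$SU(2)$ nonlinear Fourier transform}, Ph.D. thesis, University of California, Los Angeles, 2005.

\end{thebibliography}

\end{document}
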